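\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}

\title[Regularity of periodic solutions]{Regularity of periodic solutions for the fractional Laplacian without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barrios, Garc\'{\i}a-Meli\'an and Quaas: if $f$ is locally Lipschitz and subcritical, then periodic weak solutions of $(-\De)^s u=f(u)$ belong to $C^{2s+\al}(\R)$ for every $\al\in(0,1)$ and solve the equation pointwise. We write $u$ as a smooth function plus the convolution of $f(u)$ with an explicit positive kernel of small mass. Boundedness, Lipschitz continuity and the H\"older estimate then take one step each. No iteration and no regularity theory for nonlocal equations are used.
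\end{abstract}

\maketitle

\section{Introduction}

Solutions of nonlocal equations are often found in a space of functions of finite energy, and a separate argument must then show that the operator can be evaluated on them. The model operator is the \emph{fractional Laplacian}, which in one dimension and for $s\in(0,1)$ reads
\begin{equation}\label{eq-operator}
(-\De)^s u(x)={\rm P.V.}\int_\R \frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy .
\end{equation}
We leave out the usual normalizing constant, since it can be absorbed in the nonlinearity. This note deals with periodic solutions of
\begin{equation}\label{eq-global}
(-\De)^s u=f(u)\quad\hbox{in }\R .
\end{equation}

Barrios, Garc\'{\i}a-Meli\'an and Quaas \cite{BGQ} constructed such solutions by bifurcation and by variational methods. Both constructions rest on a regularity theorem, which says that periodic weak solutions are classical. Their proof of it combines Moser's iteration, a bootstrap on the integrability exponent, the solution of a linear problem in $\R$ in the viscosity sense, and the estimates of \cite{CS} and \cite{Si}. Later, Cabr\'e, Csat\'o and Mas \cite{CCM} treated general kernels and H\"older nonlinearities. They obtain boundedness by the Brezis--Kato method (Proposition 7.1 there) and then raise the H\"older exponent by iteration (Theorem 1.7 there). For the relation between the operator on the line and on the torus we refer to \cite{RS}. Our aim is to show that the regularity theorem of \cite{BGQ} can be proved directly, without any of these iterations.

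\medskip

Let us recall the setting. We identify $2\pi$-periodic functions with functions on $\T=\R/2\pi\Z$. On them, \eqref{eq-operator} takes the form
$$
\mathcal{L}u(x)={\rm P.V.}\int_\T (u(x)-u(y))H(x-y)\,dy,\qquad
H(z)=\sum_{n\in\Z}\frac{1}{|z-2\pi n|^{1+2s}} .
$$
The associated bilinear form is
$$
B(u,\phi)=\frac12\int_\T\int_\T (u(x)-u(y))(\phi(x)-\phi(y))H(x-y)\,dy\,dx ,
$$
and $X$ is the completion of $C^1(\T)$ for the norm $(B(u,u)+\int_\T u^2)^{1/2}$. A function $u\in X$ is a \emph{weak solution} of
\begin{equation}\label{eq-periodic}
\mathcal{L}u=f(u)\quad\hbox{in }(0,2\pi)
\end{equation}
if $B(u,\phi)=\int_\T f(u)\phi$ for every $\phi\in X$.

We say that $f:\R\to\R$ satisfies hypotheses (H) if it is locally Lipschitz and
\begin{equation}\label{eq-growth}
|f(\tau)|\le C_0(1+|\tau|)^p,\qquad \tau\in\R,
\end{equation}
for some $p>1$, with $p<\frac{1+2s}{1-2s}$ when $s<\frac12$. (The periodicity of $f$, also listed in \cite{BGQ}, will not be needed. See Remark \ref{rem-x} for nonlinearities which depend periodically on $x$.) For all $s\in(0,1)$ the restriction on $p$ amounts to the single inequality
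\begin{equation}\label{eq-theta}
\theta:=\frac{p-1}{p+1}<2s .
\end{equation}
Since $H(z)\ge|z|^{-1-2s}$, we have $X\subset H^s(0,2\pi)$. By the Sobolev embedding, $H^s(0,2\pi)\subset L^q(0,2\pi)$ for $q\le\frac{2}{1-2s}$ if $s<\frac12$, and for every finite $q$ if $s\ge\frac12$ (Theorems 6.7, 6.10 and 8.2 in \cite{DPV}). Therefore
\begin{equation}\label{eq-sobolev}
X\subset L^{p+1}(\T).
\end{equation}
This inclusion, which already underlies the definition of weak solution, is the only result we quote apart from basic facts on Fourier series and integration.

The following is Theorem 1.1 in \cite{BGQ}.

\begin{theorem}\label{th-main}
Let $s\in(0,1)$ and let $f$ satisfy {\rm (H)}. Then every weak solution $u\in X$ of \eqref{eq-periodic} belongs to $C^{2s+\al}(\R)$ for all $\al\in(0,1)$, and it is a $2\pi$-periodic classical solution of \eqref{eq-global}.
\end{theorem}

The proof tests the equation only with sines and cosines. This yields, for every $r>0$, a decomposition
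$$
u=G_r*f(u)+R_r ,
$$
where $R_r$ is smooth and $G_r$ is an explicit positive kernel of mass $Cr^{2s}$. For small $r$ the nonlinear term can be absorbed in the left-hand side. Absorbing it once shows that $u$ is bounded, and absorbing it again for the increments of $u$ shows that $u$ is Lipschitz. At that point $f(u)$ is already as regular as (H) allows, and it only remains to differentiate the formula.

The ideas behind these steps are classical. Writing negative powers of an operator through a semigroup, and reading off H\"older estimates from this, is a standard method; see Chapter V of \cite{Ste} and Section 7 of \cite{Sti}. The smallness condition in Lemma \ref{lem-absorb} is the one in Khas'minskii's lemma and in the theory of the Kato class, which gives boundedness of eigenfunctions of Schr\"odinger operators \cite{AS,CMS}. Frank and Lenzmann \cite{FL} used that theory for fractional ground states in $\R$. Gaining boundedness and Lipschitz continuity from a contraction is also the principle of the regularity lifting method of \cite{MCL}. What we contribute is an elementary form of these ideas in which one formula gives the whole theorem, for all $s$ at once.

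\medskip

The paper has two more sections. In Section \ref{sect-formula} we derive the decomposition above. Section \ref{sect-regularity} contains an integral inequality, the proof of Theorem \ref{th-main} and some remarks.

\section{A representation formula}\label{sect-formula}

The purpose of this section is to turn \eqref{eq-periodic} into an integral equation. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$ and
$$
\hat v(k)=\int_\T v(x)e^{-ikx}\,dx,\qquad (v*w)(x)=\int_\T v(x-y)w(y)\,dy ,
$$
so that $\widehat{v*w}=\hat v\,\hat w$. If $\sigma=\int_\R(1-\cos z)|z|^{-1-2s}dz\in(0,\infty)$, then periodicity and scaling give
\begin{equation}\label{eq-symbol}
\int_\T(1-\cos kz)H(z)\,dz=\int_\R\frac{1-\cos kz}{|z|^{1+2s}}\,dz=\sigma|k|^{2s},\qquad k\in\Z .
\end{equation}

We will use the Poisson kernel
$$
P_t(x)=\frac1{2\pi}\sum_{k\in\Z}e^{-t|k|}e^{ikx}=\frac1{2\pi}\,\frac{\sinh t}{\cosh t-\cos x},\qquad t>0 .
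$$
It is even and positive, with $\hat P_t(k)=e^{-t|k|}$, and for $0<t\le1$ it satisfies
\begin{equation}\label{eq-poisson}
\|P_t\|_1=1,\qquad \|P_t\|_\infty\le \frac1t,\qquad \|P_t'\|_1\le\frac1t,\qquad \|P_t''\|_1\le\frac4{t^2}.
\end{equation}
Indeed, $\|P_t\|_\infty=\frac1{2\pi}\coth\frac t2\le\frac1{2\pi}(1+\frac2t)$. The Cauchy--Schwarz inequality gives $\cos x+\sinh t\,|\sin x|\le\cosh t$, whence $|P_t'|\le P_t/\sinh t\le P_t/t$. Finally, $P_t''=P_{t/2}'*P_{t/2}'$.

With $c=1/(\sigma\Gamma(2s))$ we define, for $0<r\le 1$, the even and positive kernel
$$
G_r=c\int_0^r t^{2s-1}P_t\,dt,\qquad\hbox{for which}\quad \|G_r\|_1=\frac{c\,r^{2s}}{2s}.
$$
It inverts $\mathcal L$ up to a smooth error, as we show next.

\begin{lemma}\label{lem-formula}
Let $u\in X$ and $g\in L^1(\T)$ be such that $B(u,\phi)=\int_\T g\phi$ for every $\phi\in C^1(\T)$. Then
\begin{equation}\label{eq-fourier}
\sigma|k|^{2s}\hat u(k)=\hat g(k),\qquad k\in\Z ,
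\end{equation}
and for every $r\in(0,1]$ there is $R_r\in C^\infty(\T)$ such that
\begin{equation}\label{eq-formula}
u=G_r*g+R_r\quad\hbox{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $\phi(x)=e^{-ikx}$. The integral defining $B(u,\phi)$ converges absolutely, by the Cauchy--Schwarz inequality. We put $y=x+z$ and integrate first in $x$. Since
$$
\int_\T (u(x)-u(x+z))\big(e^{-ikx}-e^{-ik(x+z)}\big)dx=2(1-\cos kz)\,\hat u(k),
$$
we obtain \eqref{eq-fourier} from \eqref{eq-symbol}.

Now let $R_r=u-G_r*g\in L^1(\T)$. For $k\ne0$ we have
$$
\frac{1}{\sigma|k|^{2s}}=c\int_0^\infty t^{2s-1}e^{-t|k|}dt,\qquad
\hat G_r(k)=c\int_0^r t^{2s-1}e^{-t|k|}dt ,
$$
so that, by \eqref{eq-fourier},
$$
|\hat R_r(k)|=c\,|\hat g(k)|\int_r^\infty t^{2s-1}e^{-t|k|}dt
\le c\,\|g\|_1\,e^{-r|k|/2}\int_0^\infty t^{2s-1}e^{-t/2}dt .
$$
These coefficients decay exponentially, so $R_r$ agrees a.e.\ with a smooth function.
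\end{proof}

\section{An integral inequality. Regularity of solutions}\label{sect-regularity}

In this section we prove Theorem \ref{th-main}. To bound $u$ we cannot take the supremum in \eqref{eq-formula} and absorb, because that supremum is not yet known to be finite. The next lemma performs the absorption in a weighted $L^1$ norm instead.

\begin{lemma}\label{lem-absorb}
Let $G,V,v\ge0$ be measurable functions on $\T$, with $G$ even and $G,\,Vv\in L^1(\T)$. Assume that, for some constant $b\ge0$,
$$
G*V\le\frac12\qquad\hbox{and}\qquad v\le G*(Vv)+b\quad\hbox{a.e.}
$$
Then $v\le 2b$ a.e.
\end{lemma}

\begin{proof}
Let $w=(v-2b)^+$. From $v\le w+2b$ we get
$$
v\le G*(Vw)+2b\,(G*V)+b\le G*(Vw)+2b ,
$$
and hence $w\le G*(Vw)$. We multiply by $V$ and integrate. As $G$ is even, Tonelli's theorem gives
$$
\int_\T Vw\le\int_\T (G*V)\,Vw\le\frac12\int_\T Vw<\infty .
$$
Thus $Vw=0$ a.e., and then $w\le G*(Vw)=0$ a.e.
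\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Set $g=f(u)$. By \eqref{eq-growth} and \eqref{eq-sobolev} we have $g\in L^1(\T)$, so Lemma \ref{lem-formula} applies.

\medskip

\noindent{\it Step 1. $u$ is bounded.}

\smallskip

Let $v=1+|u|$ and $V=C_0v^{p-1}$. By \eqref{eq-sobolev}, $Vv\in L^1(\T)$ and $V\in L^{1/\theta}(\T)$, where $\theta$ is given in \eqref{eq-theta}. Since $|g|\le Vv$, formula \eqref{eq-formula} shows that
$$
v\le G_r*(Vv)+1+\|R_r\|_\infty .
$$
By H\"older's inequality and \eqref{eq-poisson},
$$
P_t*V\le\|P_t\|_1^{1-\theta}\|P_t\|_\infty^{\theta}\|V\|_{1/\theta}\le t^{-\theta}\|V\|_{1/\theta}.
$$
As $\theta<2s$, it follows that
$$
G_r*V\le c\,\|V\|_{1/\theta}\int_0^r t^{2s-1-\theta}dt\le\frac12
$$
if $r$ is small. Lemma \ref{lem-absorb} now gives $u\in L^\infty(\T)$.

Consequently $g$ is bounded and $G_r*g$ is continuous. In view of \eqref{eq-formula}, we may assume from now on that $u$ is continuous and that \eqref{eq-formula} holds everywhere.

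\medskip

\noindent{\it Step 2. $u$ is Lipschitz.}

\smallskip

Let $\Lambda$ be a Lipschitz constant for $f$ on the range of $u$, and choose $r$ so small that $\Lambda\|G_r\|_1\le\frac12$. Write $\de_hu=u(\cdot+h)-u$. Then $|\de_hg|\le\Lambda|\de_hu|$, and \eqref{eq-formula} gives
$$
\|\de_hu\|_\infty\le\|G_r\|_1\|\de_hg\|_\infty+\|\de_hR_r\|_\infty
\le\frac12\|\de_hu\|_\infty+|h|\,\|R_r'\|_\infty .
$$
The left-hand side is finite by Step 1, so $\|\de_hu\|_\infty\le2|h|\,\|R_r'\|_\infty$ for all $h\in\R$. Hence $u$ is Lipschitz, and so is $g$.

\medskip

\noindent{\it Step 3. $u\in C^\gamma(\R)$ for every $\gamma\in(0,1+2s)$.}

\smallskip

By \eqref{eq-formula} with $r=1$, it is enough to prove this for
$$
U=G_1*g=c\int_0^1t^{2s-1}g_t\,dt,\qquad\hbox{where } g_t=P_t*g .
$$
Since $g'\in L^\infty(\T)$ and $g_t^{(j)}=P_t^{(j-1)}*g'$, we deduce from \eqref{eq-poisson} that
$$
\|g_t^{(j)}\|_\infty\le Ct^{1-j},\qquad j=1,2,3 .
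$$
Let $m$ be the integer with $m<1+2s\le m+1$, so that $m\in\{1,2\}$. The function $t^{2s-j}$ is integrable on $(0,1)$ for $j\le m$, and we may differentiate $U$ under the integral sign $m$ times. The bounds for $j=m$ and $j=m+1$ then give
\begin{equation}\label{eq-holder}
\|\de_hU^{(m)}\|_\infty\le C\int_0^1t^{2s-m}\min\Big\{1,\frac{|h|}t\Big\}\,dt .
\end{equation}
If $0<\beta<1+2s-m$, the minimum is at most $(|h|/t)^\beta$ and $t^{2s-m-\beta}$ is integrable on $(0,1)$. So the right-hand side is $O(|h|^\beta)$, that is, $U\in C^{m+\beta}(\R)$. This covers all exponents close to $1+2s$, and the smaller ones follow. In particular $u\in C^{2s+\al}(\R)$ for every $\al\in(0,1)$.

\medskip

\noindent{\it Step 4. $u$ is a classical solution.}

\smallskip

Fix $\gamma$ with $\max\{1,2s\}<\gamma<\min\{2,1+2s\}$. By Step 3,
$$
|2u(x)-u(x+z)-u(x-z)|\le C\min\{1,|z|^\gamma\}.
$$
Therefore the principal value in \eqref{eq-operator} exists at every $x\in\R$ and equals the absolutely convergent integral
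$$
(-\De)^su(x)=\frac12\int_\R\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{1+2s}}\,dz .
$$
This function is $2\pi$-periodic, and it is continuous by dominated convergence. By Fubini's theorem and \eqref{eq-symbol}, its Fourier coefficients are $\sigma|k|^{2s}\hat u(k)$. According to \eqref{eq-fourier}, these are also the coefficients of the continuous function $g=f(u)$. Hence $(-\De)^su=f(u)$ at every point of $\R$, and the theorem is proved.
\end{proof}

\begin{remark}\label{rem-x}
Theorem \ref{th-main} remains true for nonlinearities $f(x,\tau)$ which are $2\pi$-periodic in $x$, locally Lipschitz in $(x,\tau)$ and satisfy \eqref{eq-growth} uniformly in $x$. The only change is in Step 2, where now $|\de_hg|\le\Lambda(|\de_hu|+|h|)$. This adds $|h|/2$ to the right-hand side of the displayed inequality.
\end{remark}

\begin{remark}
When $s\ne\frac12$ the proof also gives the endpoint $\al=1$. In that case $m-1<2s<m$, so the integral in \eqref{eq-holder} still converges when it is extended to $(0,\infty)$, and by scaling it then equals $C|h|^{1+2s-m}$. Thus $u\in C^{1+2s}(\R)$.
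\end{remark}

\begin{remark}
The finiteness of the energy was used only to obtain \eqref{eq-sobolev} and \eqref{eq-fourier}. The conclusion therefore holds for any $u\in L^q(\T)$ which satisfies \eqref{eq-fourier} with $g=f(u)$, provided that $q\ge p$ and $q>\frac{p-1}{2s}$. It suffices to take $\theta=\frac{p-1}{q}$ in Step 1.
\end{remark}

\end{document}
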